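# Proton gravitational form factors from a conserved stress tensor in a light-front quark-diquark model

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a conserved transverse stress tensor for any light-front Hamiltonian, including confining, nonlocal and spin-dependent ones. The interaction enters the operator but drops out of its elastic matrix elements. In the quark–scalar-diquark model the helicity-flip amplitude then fixes the gravitational form factor $D(Q^2)$ in terms of the generalized parton distribution $E$, and the total $\bar C(Q^2)$ vanishes. The quark term is $D_q(0)=[F_2^q(0)-B_q(0)]/3$. For pointlike vertices the overlap formula reproduces the covariant one-loop form factors of Yukawa theory and QED at every $Q^2$. For a scalar diquark it is the only linear rule that does so for all masses. With soft-wall AdS/QCD wave functions we obtain $D(Q^2)$, the pressure and the shear analytically, with no pole and no extrapolation.

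## 1 Introduction

The pressure and shear forces in the proton are described by the gravitational form factor (GFF) $D(Q^2)$, which can be studied in deeply virtual Compton scattering [1,2]. The GFFs $A$ and $B$ are simple overlaps of light-front wave functions [3]. The form factor $D$ is harder to obtain, because the stress tensor contains the interaction.

Chakrabarti, Mondal, Mukherjee, Nair and Zhao calculated the four GFFs of a soft-wall quark-diquark model with the free quark operator [4,5]; see also [6]. That operator is not conserved, and the result depends on the component used. The components $T^{-\perp}$ give a $1/Q^2$ pole and an extrapolated value $D^{u+d}(0)=-5.586$ [5]. The transverse components give $-1.521$ [4].

For spin-0 states, Cao, Li and Vary identified the components that are free of spurious terms [7], and recent meson calculations use them [8]. Li and Vary localized the soft-wall potential in the pion [9]. For spin 1/2, conserved results exist at one loop [10,11] and numerically in a covariant Faddeev approach [12]. Hwang and Müller obtained a quark D-term from the generalized parton distribution (GPD) $E$, for wave functions of a special covariant form [13]. To our knowledge, no conserved result is available for general light-front wave functions.

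Here we give one. For a quark and a scalar diquark with arbitrary radial wave functions we find

$$
D_q(Q^2)=\int_0^1d\lambda\,\lambda^2\,\big[F_2^q-B_q\big](\lambda^2Q^2),\qquad
D(0)=\int_0^1dx\,E_q(x,0)\Big[1-\frac{2}{3(1-x)^2}\Big],
\tag{1}
$$

where $D_q$ is the quark term and $D$ is the total.

Some input beyond the wave function is unavoidable, since different force fields can give the same wave function and different D-terms [14]. Our input is minimal coupling: the interaction keeps its flat-space form in normal coordinates about the centre of momentum. The method adapts Siegert's elimination of exchange currents [15] and the use of normal coordinates for extended bodies [16]. For a local potential it gives the Irving–Kirkwood stress [17].

## 2 Light-front quark-diquark model

The proton is described as a quark with momentum fraction $x$ and a scalar diquark with fraction $\bar x=1-x$. With $k_{R,L}=k^1\pm ik^2$, the wave functions are [5,18]

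$$
\psi^\uparrow_+=\psi^\downarrow_-=\varphi^{(1)},\qquad
\psi^\uparrow_-=-\frac{k_R}{xM}\varphi^{(2)},\qquad
\psi^\downarrow_+=\frac{k_L}{xM}\varphi^{(2)} .
\tag{2}
$$

Our general results allow any real functions $\varphi^{(i)}(x,\mathbf k^2)$. The soft-wall model takes

$$
\varphi_q^{(i)}=N_q^{(i)}\frac{4\pi}{\kappa}\sqrt{\frac{\ln(1/x)}{\bar x}}\;x^{a_q^{(i)}}\bar x^{\,b_q^{(i)}}
\exp\Big[-\frac{\mathbf k^2\ln(1/x)}{2\kappa^2\bar x^2}\Big].
\tag{3}
$$

We define a function $e$ by the helicity-flip overlap,

$$
\sum_\sigma\int\frac{d^2k}{16\pi^3}\,\psi_\sigma^{\downarrow*}(x,\mathbf k+\boldsymbol\delta)\,\psi^\uparrow_\sigma(x,\mathbf k)=\frac{\delta_R}{2M}\,\bar x\,e(x,\delta^2).
\tag{4}
$$

It carries the same information as the zero-skewness GPD $E$ [3]:

$$
E_q(x,Q^2)=\bar x^2e(x,\bar x^2Q^2),\qquad F_2^q=\int_0^1dx\,E_q,\qquad B_q=\int_0^1dx\,xE_q .
\tag{5}
$$

Put $\alpha_q=a_q^{(1)}+a_q^{(2)}$, $\beta_q=b_q^{(1)}+b_q^{(2)}$ and $c_q=2N_q^{(1)}N_q^{(2)}$. The Gaussian integral for Eq. (3) gives

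$$
e_q(x,\delta^2)=c_q\,x^{\alpha_q-1}\bar x^{\beta_q}\,x^{\delta^2/(4\kappa^2\bar x^2)} .
\tag{6}
$$

We describe the dynamics for any number of partons. Set $P^+=1$, and let parton $n$ have fraction $x_n$, transverse position $\mathbf y_n$, momentum $\mathbf p_n$ and helicity $\sigma_n$. Then

$$
H=H_0+V,\qquad H_0=\sum_n\frac{\mathbf p_n^2+m_n^2}{2x_n},\qquad
\mathbf R=\sum_nx_n\mathbf y_n,\qquad \mathbf P=\sum_n\mathbf p_n .
\tag{7}
$$

We assume that $V$ commutes with $P^+$, $\mathbf P$, $\mathbf R$ and $J_z$, which are kinematical symmetries. We also assume that the two proton helicity states are degenerate eigenstates of $H$. Otherwise $V$ is arbitrary, and it may change $x_n$, helicities and parton number. Operator identities are understood between states for which the integrals converge.

## 3 Gravitational Form Factors

With $\bar P=(P+P')/2$, $q=P'-P$ and $Q^2=-q^2$, the GFFs are defined by

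$$
\langle P'|T^{\mu\nu}|P\rangle=\bar U'\Big[-B\frac{\bar P^\mu\bar P^\nu}{M}+(A+B)\gamma^{(\mu}\bar P^{\nu)}+D\,\frac{q^\mu q^\nu-q^2g^{\mu\nu}}{4M}+\bar CMg^{\mu\nu}\Big]U .
$$

Parentheses denote symmetrization with weight $1/2$. The GFFs $A$ and $B$ follow from $T^{++}$ and are those of [4,5]. In the frame $q^+=0$, $\bar{\mathbf P}_\perp=0$, the transverse components are

$$
\tfrac12\langle T^{ij}\rangle=\frac{\bar U'U}{2M}\Big[\frac D4\,(q^iq^j-\delta^{ij}Q^2)-M^2\bar C\,\delta^{ij}\Big],
\tag{8}
$$

where $\bar U'_\uparrow U_\uparrow=2M$ and $\bar U'_\downarrow U_\uparrow=-q_R$.

### 3.1 Conserved stress tensor

We specify operators by their Weyl symbols. The Belinfante momentum density, integrated against a transverse vector field $\boldsymbol\xi$, is

$$
G[\xi]=\sum_n\Big[\boldsymbol\xi\cdot\mathbf p_n+\frac{\sigma_n}{2}\,\nabla\times\boldsymbol\xi\Big]_{\mathbf y_n}.
\tag{9}
$$

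The free stress tensor, integrated against a symmetric tensor field $h_{ij}$, is

$$
S_0[h]=\sum_n\frac1{x_n}\Big[h_{ij}p_n^ip_n^j+\sigma_n\,p_n^j\,\epsilon^{ki}\partial_kh_{ij}+\frac{\eta_n}{4}K_h\Big]_{\mathbf y_n},
\qquad K_h=\epsilon^{ik}\epsilon^{jl}\partial_k\partial_lh_{ij}.
\tag{10}
$$

This is the Fourier transform of the free one-particle matrix element at $q^+=0$,

$$
\frac{\langle T^{ij}\rangle}{2x}=\frac1x\Big[\bar p^i\bar p^j-i\sigma\,\bar p^{(i}\epsilon^{j)k}q^k+\frac\eta4(q^iq^j-\delta^{ij}Q^2)\Big].
$$

Here $\eta=-1$ for a minimally coupled scalar, $\eta=0$ for a Dirac particle and $\eta=+1$ for a photon.

Write $(\partial\xi)_{ij}=\partial_{(i}\xi_{j)}$, and note that $K_{\partial\xi}=0$. Local momentum conservation for a stress tensor $S$ means

$$
i[H,G[\xi]]=S[\partial\xi]\quad\text{for all }\boldsymbol\xi .
\tag{11}
$$

Since $H_0$ is quadratic in the momenta, $i[H_0,\cdot\,]$ acts on symbols exactly as $\sum_n x_n^{-1}\mathbf p_n\cdot\partial/\partial\mathbf y_n$. Hence $i[H_0,G[\xi]]=S_0[\partial\xi]$. It remains to supply the term $i[V,G[\xi]]$.

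Treat $\mathbf R$ for the moment as a parameter. Put $\mathbf b=\mathbf y-\mathbf R$, $\mathbf t=\hat z\times\mathbf b$ and $N=\mathbf b\cdot\nabla$, and define

$$
h^R_{ij}=t_it_j\,\chi,\qquad \chi=\int_0^1d\lambda\,\lambda(1-\lambda)K_h(\mathbf R+\lambda\mathbf b).
\tag{12}
$$

Under the integral $N$ acts as $\lambda\partial_\lambda$. Integration by parts gives

$$
(N+2)\chi=\int_0^1d\lambda\,\lambda^2K_h,\qquad (N+3)\chi=\int_0^1d\lambda\,\lambda K_h,\qquad (N+2)(N+3)\chi=K_h(\mathbf y),
\tag{13}
$$

where the integrands are evaluated at $\mathbf R+\lambda\mathbf b$. Because $\epsilon^{ik}t_i=-b_k$,

$$
K_{h^R}=\partial_k\partial_l(b_kb_l\chi)=(N+2)(N+3)\chi=K_h .
$$

By Saint-Venant's compatibility theorem, a smooth symmetric tensor on the plane with $K=0$ equals $\partial\xi$, with $\boldsymbol\xi$ unique up to a rigid motion. There is therefore exactly one field $\boldsymbol\xi_R$ with

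$$
h=h^R+\partial\xi_R,\qquad \boldsymbol\xi_R(\mathbf R)=0,\qquad \nabla\times\boldsymbol\xi_R(\mathbf R)=0 .
\tag{14}
$$

Geometrically, $h^R$ is the metric perturbation $h$ in Riemann normal coordinates about $\mathbf R$.

Let $\mathcal G[h]$ be the operator whose symbol is Eq. (9) with $\boldsymbol\xi=\boldsymbol\xi_R$ and $\mathbf R=\sum_nx_n\mathbf y_n$. We define the full stress tensor by

$$
S[h]=S_0[h]+i[V,\mathcal G[h]] .
\tag{15}
$$

To prove that it is conserved, take $h=\partial\xi$. Then $h^R=0$ and $\boldsymbol\xi_R=\boldsymbol\xi-\boldsymbol\xi(\mathbf R)-\omega(\mathbf R)\,\mathbf t$, where $\omega=\frac12\nabla\times\boldsymbol\xi$. It follows that

$$
\mathcal G[\partial\xi]=G[\xi]-\tfrac12\{\xi^i(\mathbf R),P^i\}-\omega(\mathbf R)\,(J_z-\mathbf R\times\mathbf P).
$$

The last two terms commute with $V$. Thus $i[V,\mathcal G[\partial\xi]]=i[V,G[\xi]]$, and Eq. (11) holds as an operator identity.

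As an example, take two partons bound by a local potential $V(r)$. The segment joining them passes through $\mathbf R$, so $h^R$ has no component along it. Equation (14) then gives

$$
i[V,\mathcal G[h]]=-V'(r)\int_{\rm segment}dl\;\hat r^i\hat r^jh_{ij}.
$$

This is the stress of a straight string with tension $V'(r)$.

### 3.2 Overlap formula

The proton states with transverse momenta $\mp\mathbf q/2$ have equal energy. Between them $\langle[H,\mathcal G]\rangle=0$, so

$$
\langle S[h]\rangle=\big\langle S_0[h]-i[H_0,\mathcal G[h]]\big\rangle .
$$

The interaction has dropped out.

The symbol of $i[H_0,\mathcal G]$ has two parts. The derivatives at fixed $\mathbf R$ give $S_0[\partial\xi_R]$. The dependence on $\mathbf R$ gives $\mathbf P\cdot\partial\mathcal G/\partial\mathbf R$. In a matrix element the Weyl variable $\mathbf P$ equals the mean of the two external momenta, which is zero, so the second part vanishes.

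By Eq. (14), we are left with the symbol $S_0[h^R]$. Using $\epsilon^{ki}\partial_k(t_it_j\chi)=t_j(N+3)\chi$, it reads

$$
S_0[h^R]=\sum_n\frac1{x_n}\Big[\ell_n^2\,\chi+\sigma_n\ell_n\,(N+3)\chi+\frac{\eta_n}4K_h\Big]_{\mathbf y_n},\qquad \ell_n=\mathbf b_n\times\mathbf p_n .
\tag{16}
$$

For a given parton, let $\mathbf r$ be its separation from the centre of momentum of the spectators, and let $\mathbf k$ be conjugate to $\mathbf r$. Then $\mathbf b_n=\bar x_n\mathbf r$, and at $\mathbf P=0$ we have $\ell_n=\bar x_nL$ with $L=\mathbf r\times\mathbf k$.

The Moyal expansion of a product with $L$ stops at second order. For any symbol $w$, the operator $\frac12\{L,w\}$ has the symbol $Lw+\frac14\epsilon^{ij}\partial_{k_i}\partial_{r_j}w$. Applying this to $w=f(\mathbf r)$ and to $w=Lf(\mathbf r)$ gives the quantization rules

$$
Lf\;\to\;\tfrac12\{L,f\},\qquad L^2f\;\to\;\tfrac14\{L,\{L,f\}\}+\tfrac14(N+2)f .
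\tag{17}
$$

Between orbital components $l$ and $l'$, the operation $\frac12\{L,\cdot\,\}$ is multiplication by $\bar l=(l+l')/2$.

Now take $h_{ij}=\varepsilon_{ij}e^{i\mathbf q\cdot\mathbf y}$, so that $K_h=(q^iq^j-\delta^{ij}Q^2)h_{ij}$. Equations (13), (16) and (17) give

$$
\tfrac12\langle T^{ij}\rangle_{\Lambda'\Lambda}=\tfrac14(q^iq^j-\delta^{ij}Q^2)\,\mathcal D_{\Lambda'\Lambda}(\mathbf q),
\tag{18}
$$

$$
\mathcal D_{\Lambda'\Lambda}=\sum_{n,\sigma,\bar l}\int_0^1\frac{dx}{x}\Big\{\eta_n\,\rho(x,\mathbf q)+\int_0^1d\lambda\,\Big[\bar x^2\lambda^2+4\bar x^2\bar l^{\,2}\lambda(1-\lambda)+4\bar x\sigma\bar l\,\lambda\Big]\rho(x,\lambda\mathbf q)\Big\}.
\tag{19}
$$

Here $\Lambda$ and $\Lambda'$ are the proton helicities, and $x$ is the fraction of parton $n$. The function $\rho$ is the part of the ordinary overlap $\langle\Lambda'|\delta(x-x_n)e^{i\mathbf q\cdot\mathbf b_n}|\Lambda\rangle$ with the given $\sigma$ and $\bar l$.

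Equation (19) holds for any Fock expansion and any $V$. Comparison of Eqs. (8) and (18) shows that the total $\bar C(Q^2)$ vanishes. Each term of the sum over $n$ contains the stress of one parton and its share of $i[V,\mathcal G]$. We call the quark term $D_q$.

### 3.3 The D form factor from the GPD E

We read $D$ from the helicity-flip amplitude, $\mathcal D_{\downarrow\uparrow}=-q_RD/(2M)$. Section 3.4 explains this choice.

For the wave functions (2), both terms of the flip overlap have $\bar l=-\sigma$, where $\sigma$ is the quark helicity. Thus $\bar l^{\,2}=1/4$.

For the quark, $\sigma\bar l=-1/4$ and $\eta=0$. The square bracket in Eq. (19) reduces to $-x\bar x\lambda$, and $\rho=q_RE_q/(2M)$.

For the diquark the fraction is $\bar x$, the helicity is zero and $\eta=-1$. The bracket reduces to $x^2\lambda$. Its overlap is Eq. (4) at $\boldsymbol\delta=-x\mathbf q$.

With the notation $\hat e(x,\delta^2)=\int_0^1d\lambda\,\lambda^2e(x,\lambda^2\delta^2)$, we obtain $D=D_q+D_S$, where

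$$
\boxed{\;D_q(Q^2)=\int_0^1dx\,\bar x^3\,\hat e(x,\bar x^2Q^2),\qquad
D_S(Q^2)=\int_0^1dx\,\big[x^3\,\hat e(x,x^2Q^2)-x\,e(x,x^2Q^2)\big].\;}
\tag{20}
$$

Both terms are bounded in $Q^2$ whenever $\sup_\delta|e|$ is integrable in $x$, as it is for Eq. (6). Equation (1) follows from Eq. (5) and the identity $(\bar x^3+x^3)/3-x=\bar x^2-2/3$.

The sum rule also controls the sign of the D-term. Suppose that $E_q(x,0)\ge0$ and $F_2^q(0)>0$. Jensen's inequality for the convex function $\bar x^{-2}$ gives

$$
D(0)\le F_2^q(0)\Big[1-\frac23\Big(1-\frac{B_q(0)}{F_2^q(0)}\Big)^{-2}\Big].
\tag{21}
$$

Hence $D(0)<0$ whenever $B_q(0)/F_2^q(0)>1-\sqrt{2/3}\approx0.18$. The threshold is sharp, because equality is approached when $E_q$ concentrates at one value of $x$.

Equation (19) also covers a transversely polarized vector partner with $\eta=1$ and orbital components $|l|\le1$. The flip overlap then involves the helicity pairs $(\pm\frac12,\mp1)$. We have $\sigma\bar l=1/4$ for the fermion and $\sigma\bar l=-1/2$ for the vector, so

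$$
D_f=-\int_0^1dx\,\frac{\bar x^3(2-x)}{x}\,\hat e(x,\bar x^2Q^2),\qquad
D_V=\int_0^1dx\,\big[x\,e-x^2(2-x)\,\hat e\big](x,x^2Q^2).
\tag{22}
$$

### 3.4 Comparison with covariant field theory

Let the proton couple to a pointlike quark of mass $m$ and a scalar of mass $m_s$, with Yukawa coupling $g$ and $m+m_s>M$. Put

$$
\mu=m+xM,\qquad \Theta=\bar xm^2+xm_s^2-x\bar xM^2,\qquad \bar g=\frac{g^2}{16\pi^2}.
$$

The wave functions are $\varphi^{(1)}=\mu\,\varphi^{(2)}/(xM)=g\sqrt{\bar x}\,\mu/(\mathbf k^2+\Theta)$ [3]. One Feynman parameter in Eq. (4) gives

$$
e=\bar gM\mu\,I_0,\qquad I_j(x,\delta^2)=\int_{-1}^1\frac{z^j\,dz}{\Theta+(1-z^2)\delta^2/4}.
\tag{23}
$$

Integration by parts shows that $\int_{-1}^1 z^2(1-z^2)^ndz=(2n+3)^{-1}\int_{-1}^1(1-z^2)^ndz$. Therefore $\hat I_0=I_2$ order by order in $\delta^2$, and for all $\delta^2\ge0$ by analyticity. Equation (20) becomes

$$
D_q=\bar gM\int_0^1dx\,\mu\,\bar x^3I_2(x,\bar x^2Q^2),\qquad
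D_S=\bar gM\int_0^1dx\,\mu\,\big[x^3I_2-xI_0\big](x,x^2Q^2).
\tag{24}
$$

With $\Sigma=\sqrt{\Theta+\delta^2/4}$ and $\mathcal L=\ln[(2\Sigma+\delta)/(2\Sigma-\delta)]$, the integrals are

$$
I_0=\frac{2\mathcal L}{\delta\Sigma},\qquad I_2=\frac{8}{\delta^2}\Big(\frac{\Sigma\mathcal L}{\delta}-1\Big).
$$

Inserting them in Eq. (24) gives exactly the covariant results, Eqs. (17) and (22) of [10], with $x\leftrightarrow\bar x$ in the second. A position-space relation between these one-loop kernels appears in the appendix of [10].

In QED the electron-photon wave functions [3] give $e=(\alpha_{\rm em}/2\pi)\,m^2x\,I_0$ with $\Theta=\bar x^2m^2$. Equation (22) becomes

$$
D_e=-\frac{\alpha_{\rm em}m^2}{2\pi}\int_0^1dx\,\bar x^3(2-x)I_2(x,\bar x^2Q^2),\qquad
D_\gamma=\frac{\alpha_{\rm em}m^2}{2\pi}\int_0^1dx\,\big[x^2I_0-x^3(2-x)I_2\big](x,x^2Q^2).
$$

These are Eqs. (16)–(20) of [11] at zero photon mass. To see this, substitute $y=(1-x)(1+z)/2$ there, and exchange $x\leftrightarrow\bar x$ in the photon term. In particular, $D_e(0)=-5\alpha_{\rm em}/(18\pi)$. In both theories the agreement holds for each constituent and for every $Q^2$.

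The Yukawa result singles out Eq. (20) independently of our coupling prescription. Fix $Q^2$ and $M$, and consider any rule of the form $D=\int d\nu(x,u)\,e(x,u)$. Here $\nu$ is a finite signed measure with compact support in $[0,1]\times[0,\infty)$, independent of $m$ and $m_s$. Equation (20) is such a rule. We claim that it is the only one that reproduces Eq. (24) for all masses.

Let $\nu$ be the difference of two such rules, so that it annihilates $\mu I_0$. Put $m_s^2=(1+\zeta)m^2$ with $|\zeta|<1$, and $v=(1-z^2)u/4-x\bar xM^2$. For large $m$,

$$
\mu I_0=(m+xM)\sum_{n\ge0}\frac{(-1)^n\int dz\,v^n}{m^{2n+2}(1+\zeta x)^{n+1}},
$$

uniformly on the support of $\nu$. Take the odd powers of $m$ and expand in $\zeta$. This shows that $\nu$ annihilates $x^k\int dz\,v^n$ for all $k$ and $n$. The integral is a polynomial in $x$ and $u$, of degree $n$ in $u$, with a nonzero constant leading coefficient. By induction on $n$, all moments $x^ku^n$ vanish. The Weierstrass theorem then gives $\nu=0$.

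We now turn to the helicity-conserving amplitude. Let $f_l(x)$ be the probability density of the component with orbital momentum $l$, and put $w(x)=\bar x^2-2/3$. Equation (19) gives

$$
\mathcal D_{\uparrow\uparrow}(0)=\int_0^1dx\,\Big[\frac{w\,f_0}{x\bar x}-2f_1\Big].
\tag{25}
$$

In Yukawa theory $f_0=\bar g\bar x\mu^2/\Theta$, and $f_1=-\bar g\bar x\ln\Theta$ up to a mass-independent cutoff term. We use $\mu(\mu-2xM)=\Theta-x\Theta'$ and $w'=-2\bar x$. Up to a divergent constant that does not depend on the masses,

$$
\mathcal D_{\uparrow\uparrow}(0)-D(0)=-\bar g\int_0^1dx\,(w\ln\Theta)'=\bar g\Big[\frac13\ln m^2+\frac23\ln m_s^2\Big].
\tag{26}
$$

The helicity-conserving overlap therefore misses end-point terms at $x=0$ and $x=1$, of the kind produced by zero modes. The flip overlap is exact without them, which is why we use it.

For weak binding the two amplitudes agree. To leading order in the internal velocity, an S-wave state has $\varphi^{(2)}=\varphi^{(1)}/2$ from the Melosh rotation, and its $l=1$ probability is negligible. Then $e=F/(x\bar x)$, where $F(x,\delta^2)$ is the $l=0$ overlap. Setting $\bar l=0$ in Eq. (19) reproduces Eq. (20) term by term, for every binding potential.

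For a general relativistic ansatz the amplitudes differ. For Eq. (3) they are far apart, because the first term of Eq. (25) is nearly divergent at $x=0$. Lorentz covariance then requires an extra helicity-conserving term in Eq. (18). That term is conserved by itself and does not affect Eq. (20). We have not derived it from the dynamics.

### 3.5 Soft-wall results, pressure and shear

Let $\tau=Q^2/(4\kappa^2)$, and let $\mathcal B$ be the Euler beta function. Equations (6) and (20) give

$$
D_q(Q^2)=c_q\int_0^1d\lambda\,\lambda^2\,\mathcal B(\alpha_q+\lambda^2\tau,\beta_q+4).
\tag{27}
$$

Expanding $\bar x^{\beta_q+3}$ in powers of $x$ gives the convergent series

$$
D_q(Q^2)=\frac{c_q}{\tau}\sum_{k\ge0}(-1)^k\binom{\beta_q+3}{k}\Big[1-\sqrt{\frac{\alpha_q+k}{\tau}}\,\arctan\sqrt{\frac{\tau}{\alpha_q+k}}\,\Big].
$$

Each bracket is of order $\tau$, so there is no pole. Since $F_2^q(0)=c_q\mathcal B(\alpha_q,\beta_q+3)$, the forward values are

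$$
D_q(0)=\frac{F_2^q(0)}{3}\,\frac{\beta_q+3}{\alpha_q+\beta_q+3},\qquad
[D_q+D_S](0)=F_2^q(0)\Big[1-\frac{2(\alpha_q+\beta_q+1)(\alpha_q+\beta_q+2)}{3(\beta_q+1)(\beta_q+2)}\Big].
\tag{28}
$$

The parameters of [5] are $(\alpha_u,\beta_u)=(1.053,-0.128)$ and $(\alpha_d,\beta_d)=(1.187,0.18)$. We normalize to $F_2^u(0)=1.673$ and $F_2^d(0)=-2.033$, the values to which the model is fitted. At the model scale, Eq. (28) gives

$$
D_u(0)\simeq0.41,\qquad D_d(0)\simeq-0.49,\qquad D^{u+d}(0)\approx-0.1 .
$$

The small sum does not depend on the details of the ansatz. If $B^{u+d}(0)=0$, Eq. (1) gives $D^{u+d}(0)=F_2^p(0)+F_2^n(0)\simeq-0.12$. A single $u$ quark and its scalar diquark, normalized to unit probability, have the total $D(0)\simeq-1.09$.

Let a tilde denote the three-dimensional Fourier transform. The Breit-frame pressure and shear are [2]

$$
p=\frac{(r^2\tilde D')'}{6Mr^2},\qquad s=-\frac{r}{4M}\Big(\frac{\tilde D'}{r}\Big)' .
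$$

Equation (1) is equivalent to $(Q\partial_Q+3)D_q=W_q$, where $W_q=F_2^q-B_q$. In position space this reads $-r\tilde D_q'=\tilde W_q$. For any radial wave functions, therefore,

$$
p_q=-\frac{(r\tilde W_q)'}{6Mr^2},\qquad
s_q=\frac{r}{4M}\Big(\frac{\tilde W_q}{r^2}\Big)',\qquad
p_q+\frac23s_q=-\frac{\tilde W_q}{2Mr^2}.
\tag{29}
$$

In the soft-wall model,

$$
\tilde W_q(r)=c_q\int_0^1dx\;x^{\alpha_q-1}\bar x^{\beta_q+3}\Big(\frac{\kappa^2}{\pi\ln(1/x)}\Big)^{3/2}\exp\Big[-\frac{\kappa^2r^2}{\ln(1/x)}\Big].
\tag{30}
$$

The von Laue condition $\int_0^\infty dr\,r^2p_q=0$ holds because $r\tilde W_q$ vanishes at both ends. The normal force $p_q+2s_q/3$ is negative at every radius for the $u$ term and positive at every radius for the $d$ term. The integrable $1/r^2$ behaviour at the origin reflects the zero width of the string.

Lattice QCD [19] and dispersion theory [20] place the total proton D-term between about $-3$ and $-4$. The values above are much smaller in magnitude. With the conserved tensor (15), the scalar-diquark valence state does not account for the proton D-term, and the agreement with JLab data reported in [4] is not recovered.

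## 4 Conclusion

We constructed a conserved transverse stress tensor for an arbitrary light-front Hamiltonian and reduced its elastic matrix elements to the overlap formula (19). In the scalar-diquark model, $D(Q^2)$ becomes a linear functional of the GPD $E$, and the total $\bar C$ vanishes. This gives the sum rules (1), a sharp sign criterion, and analytic soft-wall expressions for $D(Q^2)$, the pressure and the shear. The overlap formula reproduces covariant Yukawa theory and QED at one loop for all $Q^2$.

These are results about models with minimal coupling, not theorems of QCD. We constructed only the transverse stress, and the extraction of $D$ relies on the helicity-flip amplitude. A realistic proton D-term will need further Fock components or an intrinsic stress of the constituents and the force field. Equation (19) already applies to general Fock expansions and does not require knowledge of the interaction.
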